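\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\title{\textsc{Frobenius Relations and a Sharp Bound for}\\
\textsc{Common Projective Torsion Points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\small
\textbf{Abstract.} Take two elliptic double covers of the projective line with different branch loci, in any characteristic other than $2$. We prove that the images of finite subgroups of orders $N_1$ and $N_2$ have at most $\frac14\sqrt{N_1N_2}+O((N_1N_2)^{1/4})$ points in common, with an absolute implied constant. The factor $\frac14$ and the order of the error term are both optimal. We also show that every overlap of positive density comes from a finite field, and we answer a question of Bogomolov and Fu on points of exact order.

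\textbf{Keywords.} Elliptic curve $\cdot$ Torsion point $\cdot$ Finite field $\cdot$ Unlikely intersection

\textbf{Mathematics Subject Classification.} 14H52 $\cdot$ 11G20 $\cdot$ 14K12
\end{quote}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p\geq0$. A \emph{projection} of an elliptic curve $E$ is a map $\pi:E\to\PP^1$ of degree $2$ with $\pi(-P)=\pi(P)$. We assume $p\neq2$ whenever projections occur, so the branch locus $\pi(E[2])$ has four points. The set of points of exact order $n$ is written $E^*[n]$.

Suppose that $\pi_1$ and $\pi_2$ have different branch loci. For $p=0$, Bogomolov and Tschinkel \cite{BT} showed that the images of the two torsion subgroups meet in a finite set, and Bogomolov and Fu \cite{BF} conjectured an absolute bound for its size. DeMarco, Krieger and Ye \cite{DKY} proved the first case. The full conjecture is now known by Poineau \cite{Po}, and by the uniform Manin--Mumford theorems of K\"uhne \cite{Ku} and Gao, Ge and K\"uhne \cite{GGK}.

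Over $\bar\F_p$ every point is torsion, so finiteness fails and heights give no information. The question that remains is how much the images of two finite subgroups can overlap. We answer it as follows.

\begin{thm}\label{main}
There is an absolute constant $c$ with the following property. If $\pi_1(E_1[2])\neq\pi_2(E_2[2])$ and $G_i\subset E_i(k)$ is a subgroup of finite order $N_i$, then
\[
\#\bigl(\pi_1(G_1)\cap\pi_2(G_2)\bigr)\leq\frac14\sqrt{N_1N_2}+c\,(N_1N_2)^{1/4}.
\]
\end{thm}

So for $p\nmid n$, the two curves share asymptotically at most half of their projective $n$-torsion points, uniformly in the curves and in $p$. We have not computed $c$. In characteristic $0$ the theorem is much weaker than the known uniform bound, and its content lies in positive characteristic.

The closest earlier results known to us are the following. For multiplicative groups, Garc\'ia and Voloch \cite{GV}, Heath-Brown and Konyagin \cite{HK}, and Corvaja and Zannier \cite{CZ} obtained strong bounds when the subgroup is small compared with $p$. Silverman \cite{Si1} studied common torsion points on elliptic curves in characteristic $p$, in the language of divisibility sequences, and used Frobenius to produce many of them. Boxall \cite{Bo} used Wronskians to bound the $n$-torsion points on a curve in its Jacobian. Our proof starts from Stepanov's auxiliary polynomials, as in \cite{HK}. It continues with the idea of Grauert and Samuel \cite{Sa} of differentiating a family of curves along a section. The point is to do this with no restriction on the size of the subgroup relative to $p$.

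Section \ref{s2} develops the main tool, theorem \ref{inverse}, which recovers a finite field from a curve with many points in the kernel of an isogeny. It holds in every dimension, and corollary \ref{curves} applies it to curves in abelian varieties. In section \ref{s3}, theorem \ref{structure} describes the large overlaps. We then prove theorem \ref{main} and show in proposition \ref{sharp} that it is optimal. Corollary \ref{rigid} deduces that a single set $\pi(E^*[n])$, for large $n$ prime to $p$, determines both $n$ and the branch locus. The appendix answers Question 8 of \cite{BF} for every $n$, by an independent argument.

\section{Frobenius Relations}\label{s2}

Fix an integer $R\geq2$. In this section the word \emph{bounded} and the symbols $\ll$, $\asymp$ refer to constants depending only on $R$. We write $F_q:V\to V^{(q)}$ for the relative Frobenius of a variety $V$. We consider the following data.

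\medskip
\noindent(A) Abelian varieties $A$, $A'$ of dimension $g$, where $2\leq g\leq R$, with symmetric very ample line bundles $H$, $H'$ of degree at most $R$.

\noindent(B) An integral curve $C_0\subset A$ of degree at most $R$, which lies in no translate of a proper abelian subvariety and is preserved by no nonzero translation from $A(k)$. Its normalization is $\iota:C\to A$.

\noindent(C) A separable isogeny $\varphi:A\to A'$ and a number $N$ such that $NH-\varphi^*H'$ and $\varphi^*H'-(N/R)H$ are nef.

\medskip
Put $\eta=\varphi\iota$ and $S=\{P\in C(k):\eta(P)=0\}$.

\begin{thm}\label{inverse}
Suppose that $\#S\geq N/R$ and that $N$ is sufficiently large in terms of $R$. Then $p>0$, and $C$ has a model over a finite field of cardinality $\asymp N$ over which all but boundedly many points of $S$ are rational.

Moreover, there are a bounded integer $m\geq1$, a power $q\asymp N$ of $p$, and isogenies $\alpha:A\to A'$ and $\beta:A^{(q)}\to A'$ of bounded norm such that
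\begin{equation}\label{relation}
m\varphi=\alpha-\beta F_q,\qquad \alpha\,\iota\,\Phi=\beta F_q\,\iota,
\end{equation}
where $\Phi:C\to C$ is the Frobenius endomorphism of that model.
\end{thm}

We first explain the norm and recall some standard facts \cite{Ma,Mu}. A homomorphism $f$ of polarized abelian varieties $(B,L)\to(B',L')$ has a Rosati adjoint $f^\dagger$. Let $\|f\|^2$ be the largest eigenvalue of $f^\dagger f$, which is the least $t$ such that $tL-f^*L'$ is nef. This norm extends to $\mathrm{Hom}\otimes\mathbb Q$, is submultiplicative, and satisfies $\|f^\dagger\|=\|f\|$. Frobenius twists carry the twisted polarization, and Jacobians carry the principal one. A map $u$ from a smooth projective curve to $B'$ induces a homomorphism $u_*$ on the Jacobian, and
\begin{equation}\label{trace}
\mathrm{Tr}(u_*u_*^\dagger)=2\deg u^*L'.
\end{equation}
When dimensions and degrees are bounded, a nonzero homomorphism has norm $\gg1$. In that case an isogeny $f$ of bounded norm has bounded degree, and $f^{-1}$ has bounded norm, because $\det(f^\dagger f)\asymp(\deg f)^2$.

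The genus $\gamma\geq2$ of $C$ is bounded. Let $J$ be its Jacobian, $\omega$ its canonical bundle, and $K=k(C)$. For $u\in A'(\bar K)$, viewed as a map from a finite cover $\tilde C$ of $C$, put
\[
h(u)=\deg u^*H'/\deg(\tilde C/C).
\]
This is a nonnegative quadratic form, and $N/R\leq h(\eta)\leq RN$.

By (B) and \eqref{trace}, $\iota_*\iota_*^\dagger$ is an isogeny of bounded norm. Hence there is a homomorphism $j:A\to J$ of bounded norm such that $\iota_*j$ is a bounded positive integer $m_0$. For $\lambda\in\mathrm{End}(A')$ we have $m_0\lambda=(\lambda\eta)_*\,j\,\varphi^{-1}$, and $\|\varphi^{-1}\|^2\leq R/N$. Therefore
\begin{equation}\label{large}
h(\lambda\eta)\gg N\quad\text{for every nonzero }\lambda\in\mathrm{End}(A').
\end{equation}

The next three lemmas assume the hypotheses of theorem \ref{inverse}. Degrees on $C\times A'$ are taken with respect to $\omega^3\boxtimes H'$, and $\Gamma$ is the graph of $\eta$.

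\begin{lem}\label{surface}
There is an integral surface $\cX\subset C\times A'$ of bounded degree containing $\Gamma$.
\end{lem}

\begin{proof}
Choose sections $s_0,\ldots,s_g$ of $H'$ without a common zero and with $s_0(0)\neq0$. They define a finite map $A'\to\PP^g$. Put $t=4R^2$, $D=3t$, $T=t^2$, and let $\cM$ be a line bundle of degree $2\gamma T$ on $C$. Consider
\[
\mu:C\times C\to C\times A',\qquad(P,Q)\mapsto(P,\eta(P)-\eta(Q)).
\]
The restriction of $\mu^*(\cM\boxtimes H'^D)$ to the diagonal $\Delta$ is $\cM$. So vanishing to order $T$ along $\Delta$ imposes at most
\[
\sum_{r=0}^{T-1}h^0(\cM\otimes\omega^r)\leq4\gamma T^2
\]
linear conditions. For $1\leq a<b\leq g$, the forms of degree $D$ in $s_0,s_a,s_b$ with coefficients in $H^0(\cM)$ form a space of dimension at least $\gamma T\cdot D^2/2>4\gamma T^2$. Hence there is a nonzero such form $f_{ab}$ for which $\mu^*f_{ab}$ vanishes to order $T$ along $\Delta$.

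Let $Q\in S$. The restriction of $\mu^*f_{ab}$ to $C\times\{Q\}$ is the section $P\mapsto f_{ab}(P,\eta(P))$, which does not depend on $Q$. This section therefore vanishes to order $T$ at every point of $S$. It has at least $TN/R=4tRN$ zeros, while its line bundle has degree at most $2\gamma T+3tRN$. So $f_{ab}$ vanishes on $\Gamma$ when $N$ is large.

Let $\cX$ be an irreducible component of the common zero set of all the $f_{ab}$ that contains $\Gamma$. Its degree is bounded by B\'ezout's theorem. It dominates $C$, and $s_0$ does not vanish identically on it. Any two of the functions $s_a/s_0$ on $\cX$ are algebraically dependent over $K$, so $\dim\cX\leq2$. Finally $\cX\neq\Gamma$, because $\Gamma$ has degree at least $N/R$.
\end{proof}

Let $X\subset A'_K$ be the generic fiber of $\cX$, and put $Y=\eta-X$. The curve $Y$ passes through the origin.

\begin{lem}\label{descent}
Either $Y$ is defined over $k$, or $p>0$ and $Y$ is defined over $K^q$ for a power $q\gg N$ of $p$.
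\end{lem}

\begin{proof}
Let $\tau$ be the involution $(P,z)\mapsto(P,\eta(P)-z)$ of $C\times A'$. The surface $\cY=\tau(\cX)$ has generic fiber $Y$ and contains $\tau(\Gamma)=C\times\{0\}$. It is flat over $C$, so it defines a morphism from $C$ to the Hilbert scheme of $A'$. Assume that this morphism is not constant, and let $q$ be its inseparable degree onto its image, with $q=1$ if $p=0$. The morphism factors through $F_q$, so $Y$ is defined over $K^q$. It remains to prove $q\gg N$, which also excludes $p=0$.

Let $\cY_1,\cY_2\subset C\times C\times A'$ be the pullbacks of $\cY$ by the two projections $C\times C\to C$. They coincide over the subscheme $q\Delta$. They do not coincide over the generic point of $(q+1)\Delta$, because a separable map of curves is generically unramified.

Since $\cX$ has bounded degree, there is a bounded power $\cN$ of $\omega^3\boxtimes H'$ whose sections vanishing on $\cX$ generate its ideal at its generic point. The same then holds for $\tau^*\cN$ and $\cY$. For a section $f$ of $\tau^*\cN$ vanishing on $\cY$, define $\tilde f(P,Q,z)=f(Q,z)$ on the integral threefold $\cY_1\cong\cY\times C$. It vanishes on $q$ times the Cartier divisor $\{P=Q\}\cong\cY$. Dividing by the $q$-th power of a local equation of this divisor and restricting to it, we get
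\[
\nu(f)\in H^0(\cY,\tau^*\cN\otimes\omega^q).
\]
The section $\tilde f$ vanishes on the surface $C\times C\times\{0\}\subset\cY_1$, which is not contained in $\{P=Q\}$. Hence $\nu(f)$ vanishes on $C\times\{0\}$.

We claim that some $\nu(f)$ is nonzero. Over the generic point of $(q+1)\Delta$, both $\cY_1$ and $\cY_2$ are flat deformations of the integral scheme $Y$, so they have no embedded points. If all $\nu(f)$ were zero, the first would be contained in the second at the generic point of $Y$, and hence everywhere. By flatness they would be equal, contrary to the choice of $q$.

Transporting this $\nu(f)$ by $\tau$ gives a nonzero section of $\cN\otimes\omega^q$ on $\cX$ that vanishes on $\Gamma$. Intersecting its divisor with the nef class $H'$ gives
\[
N/R\leq H'\cdot\Gamma\leq H'\cdot(\cN+q\,\omega)\cdot\cX\ll q.\qedhere
\]
\end{proof}

\begin{lem}\label{frob}
We have $p>0$. There are a bounded integer $m\geq1$, a power $q\asymp N$ of $p$, and isogenies $\alpha,\beta$ of bounded norm with $m\varphi=\alpha-\beta F_q$.
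\end{lem}

\begin{proof}
For a $1$-cycle $Z$ on $A'$ over an extension $L$ of $k$, let $s(Z)\in A'(L)$ be the sum, in the group law, of the $0$-cycle $Z\cdot H'$. Choose $H_0\in|H'|$ with $\cX\not\subset C\times H_0$. The intersection of $\cX$ with $C\times H_0$ has bounded degree. So $X\cdot H_0$ consists of a bounded number $d\geq1$ of geometric points, each of bounded height. In particular $h(s(X))\ll1$.

Over $\bar K$, write the cycle $X$ as $\sum m_ZZ$. Let $f_Z$ be the homomorphism to $A'$ from the Jacobian of the normalization of $Z$. The classical formula for translates \cite{Ma} reads
\[
s(X+z)=s(X)+\lambda(z),\qquad\lambda=d-\varepsilon,\qquad\varepsilon=\sum m_Zf_Zf_Z^\dagger.
\]
Here $\varepsilon\in\mathrm{End}(A'_{\bar K})=\mathrm{End}(A')$ is symmetric and positive semidefinite, and has trace $2d$ by \eqref{trace}. Thus $\lambda$ has bounded norm. It is nonzero, since its trace is $2(g-1)d$.

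Suppose that $\lambda$ is not an isogeny. Then $\varepsilon$ acts as $d$ on a nonzero abelian subvariety $B$. The trace forces $\dim B=1$ and forces all other eigenvalues of $\varepsilon$ to vanish. By positivity every $f_Z$ has image in $B$, so every $Z$ is a translate of $B$. Take a point $z$ of $H_0$ on a component through $\eta$. Then $\lambda\eta=\lambda z$ has bounded height, contradicting \eqref{large}. So $\lambda$ is an isogeny.

As $H'$ is symmetric, $s(Y)=-s(X-\eta)$, that is,
\[
\lambda\eta=s(X)+s(Y).
\]
By \eqref{large} it follows that $h(s(Y))\asymp N$. In particular $Y$ is not defined over $k$. By lemma \ref{descent}, $p>0$ and $s(Y)=b\circ F_q$ for some $q\gg N$ and some nonconstant $b:C^{(q)}\to A'$. From $q\deg b^*H'=h(s(Y))\asymp N$ we get $q\asymp N$ and $\deg b^*H'\ll1$.

On Jacobians we now have $\lambda\varphi\iota_*=s(X)_*+b_*F_q$, where $s(X)_*$ and $b_*$ have bounded norm by \eqref{trace}. Compose with $(\deg\lambda)\lambda^{-1}$ on the left and with $j$ on the right, and use $F_qj=j^{(q)}F_q$. This gives $m\varphi=\alpha-\beta F_q$, with $m=m_0\deg\lambda$ and with homomorphisms $\alpha,\beta$ of bounded norm.

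Let $B\subset A$ be a nonzero abelian subvariety. If $\beta$ killed $B^{(q)}$, then $m\varphi=\alpha$ on $B$, which contradicts (C) for large $N$. If $\alpha$ killed $B$, then $\ker(m\varphi|_B)$ would contain the infinitesimal group $\ker(F_q|_B)$, of order $q^{\dim B}$. As $\varphi$ is separable, this would give $q\leq m^2$, which is also impossible. So $\alpha$ and $\beta$ are isogenies.
\end{proof}

\begin{proof}[Proof of theorem \ref{inverse}]
Put $u=\alpha\iota$ and $v=\beta F_q\iota=\beta\iota^{(q)}F_q$. By lemma \ref{frob}, $u(P)=v(P)$ for every $P\in S$.

No nonzero element of $\ker\alpha(k)$ preserves $C_0$, so $u$ is generically injective. It is therefore purely inseparable, of bounded degree $r$, onto a curve $W$ of bounded degree. In the same way $v$ is purely inseparable of degree $qr'$ onto a curve $W'$, with $r'$ and $\deg W'$ bounded. If $W\neq W'$, then $S\subset u^{-1}(W\cap W')$ has bounded size. Hence $W=W'$.

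We have $u^*k(W)=K^r$ and $v^*k(W)=K^{qr'}$. Put $q'=qr'/r$, so that $q'\asymp N$. Taking $r$-th roots extends the $k$-isomorphism $v^*(u^*)^{-1}:K^r\to K^{qr'}$ to a $k$-isomorphism $K\to K^{q'}$. This defines a purely inseparable map $\Phi:C\to C$ of degree $q'$ with $u\Phi=v$.

Write $\Phi=\theta F_{q'}$ with an isomorphism $\theta:C^{(q')}\to C$. Then $\theta$ induces a $q'$-linear bijection of $H^0(\omega^3)$, which has a basis of fixed vectors by Lang's theorem \cite{La}. In the corresponding embedding of $C$, the map $\Phi$ raises coordinates to the $q'$-th power. So $\Phi$ is the Frobenius of a model over $\F_{q'}$.

For $P\in S$ we have $u(P)=u(\Phi P)$. Hence $P=\Phi P$ unless $u(P)$ is a singular point of $W$, and this excludes only boundedly many $P$.
\end{proof}

We will count the rational points of $S$ by characters. Let $C$ and an abelian variety $B$ be defined over $\F_q$, with an $\F_q$-morphism $u:C\to B$. Through the Lang isogeny, a character $\chi$ of $B(\F_q)$ defines a geometrically connected cyclic \'etale cover of $B$, whose degree is the order of $\chi$. Call $\chi$ \emph{split} if this cover becomes trivial on $C$ over $k$. The split characters form a group. For every other character, Weil's theorem \cite{De} gives
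\[
\Bigl|\sum_{P\in C(\F_q)}\chi(u(P))\Bigr|\leq(2\gamma-2)\sqrt q.
\]
Let $\Lambda$ be a coset of a subgroup of index $e$ in $B(\F_q)$, and let $\kappa$ be the number of split characters trivial on that subgroup. Orthogonality of characters yields
\begin{equation}\label{weil}
\#\{P\in C(\F_q):u(P)\in\Lambda\}\leq\frac{\kappa}{e}\,\#C(\F_q)+(2\gamma-2)\sqrt q.
\end{equation}

A first consequence is a bound whose main term does not involve the degree of the curve.

\begin{cor}\label{curves}
Let $A$ and $C_0$ be as in \textup{(A)} and \textup{(B)}, and assume that $\iota_*:J\to A$ has connected kernel. For every $n$ not divisible by $p$,
\[
\#(C_0\cap A[n])\leq n^2+O_R(n).
\]
\end{cor}

\begin{proof}
Take $\varphi=[n]$ and $N=n^2$. We may assume that $n$ is large and $\#S\geq n^2$. Theorem \ref{inverse} gives a model of $C$ over a field $\F_q$ with $q\asymp n^2$, and a rational point $P_0\in S$. By \eqref{relation}, $\Phi_*$ preserves the reduced kernel of $\iota_*$. So the quotient $B$ of $J$ by this abelian subvariety is defined over $\F_q$, and $B(k)\to A(k)$ is bijective.

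Map $C$ to $B$ by $P\mapsto[P-P_0]$, and put $\Lambda=B(\F_q)[n]$. Only the trivial character is split, because $J\to B$ has connected fibers. Also
\[
e^{-1}\leq e^{-1/g}\leq n^2/(\sqrt q-1)^2.
\]
Now \eqref{weil} and $\#C(\F_q)\leq q+1+2\gamma\sqrt q$ give the result.
\end{proof}

For $A=J$, related bounds are obtained by Wronskians in \cite{Bo}.

\section{Overlap of Projective Torsion Points}\label{s3}

Let $\pi_1,\pi_2$ be projections with different branch loci. Then
\[
C_0=\{(P_1,P_2):\pi_1(P_1)=\pi_2(P_2)\}\subset A=E_1\times E_2
\]
is an integral curve, and its normalization $C$ has genus between $2$ and $5$. The two maps $\rho_i:C\to E_i$ are ramified double covers. Their involutions $\sigma_1,\sigma_2$ generate a group of order $4$ with quotient $\PP^1$.

For subgroups $G_i$ of order $N_i$, put $\Sigma=\pi_1(G_1)\cap\pi_2(G_2)$, and let $S$ be the preimage of $\Sigma$ in $C$. Since $G_i=-G_i$, we have
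\begin{equation}\label{count}
S=\rho_1^{-1}(G_1)\cap\rho_2^{-1}(G_2),\qquad\#\Sigma\leq\#S,\qquad4\,\#\Sigma\leq\#S+16.
\end{equation}
Call the pair $(\pi_1,\pi_2)$ \emph{primitive} if no nonzero translation preserves $C_0$. The general case reduces to this one.

\begin{lem}\label{primitive}
There are a primitive pair $\bar\pi_i:\bar E_i\to\PP^1$, isogenies $E_i\to\bar E_i$ of degree dividing $4$, and an integer $w\in\{1,2,4\}$ such that the images $\bar G_i$ of the $G_i$ and their overlap $\bar\Sigma$ satisfy
\[
\#\bar G_i\leq N_i/w,\qquad\#\Sigma\leq w\,\#\bar\Sigma.
\]
\end{lem}

\begin{proof}
Let $V\subset A(k)$ be the stabilizer of $C_0$. If $(T,0)\in V$, then $\pi_1(P+T)=\pi_1(P)$ for all $P$, so $T=0$. The same holds for $(0,T)$. Thus $V$ projects isomorphically onto subgroups $V_i\subset E_i$. As $V$ is stable under a change of sign in either coordinate, $V_i\subset E_i[2]$.

For $(T_1,T_2)\in V$, the translations by $T_1$ and $T_2$ induce the same automorphism of $\PP^1$. This gives a faithful action of $V$, and projections
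\[
\bar\pi_i:\bar E_i=E_i/V_i\longrightarrow\PP^1/V\cong\PP^1.
\]
The image $\bar C_0$ of $C_0$ is stable under both changes of sign, so it is the whole curve $\{\bar\pi_1=\bar\pi_2\}$. That curve is therefore irreducible, and the new branch loci differ. If the image of $T\in A(k)$ preserves $\bar C_0$, then $C_0+T=C_0+T'$ for some $T'\in V_1\times V_2$, and so $T\in V_1\times V_2$. Thus the new pair is primitive.

Let $w$ be the order of $V\cap(G_1\times G_2)$. Then $\#\bar G_i\leq N_i/w$. If $T\in V$ carries one point of $\Sigma$ to another, then $T\in G_1\times G_2$. Hence the fibers of $\Sigma\to\bar\Sigma$ have at most $w$ points.
\end{proof}

\begin{thm}\label{structure}
For every $R\geq1$ there is a constant $c(R)$ with the following property. Let $(\pi_1,\pi_2)$ be primitive, and suppose that
\[
N=\max(N_1,N_2)\geq c(R),\qquad\#\Sigma\geq N/R.
\]
Then $p>0$, and there is a power $q$ of $p$ with $N/c(R)\leq q\leq c(R)N$ such that, in a suitable coordinate on $\PP^1$,\\
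\textup{(A)} both covers $\pi_i:E_i\to\PP^1$ have models over $\F_q$;\\
\textup{(B)} for these models, all but at most $c(R)$ points of $S$ are $\F_q$-rational.\\
In particular, all but at most $c(R)$ points of $\Sigma$ lie in $\PP^1(\F_q)$.
\end{thm}

\begin{proof}
Let $\varphi_i:E_i\to E_i'=E_i/G_i$ be the quotient maps. Put $A'=E_1'\times E_2'$ and $\varphi=\varphi_1\times\varphi_2$. Give $A$ and $A'$ three times their product principal polarizations. Since $N_i\geq\#\Sigma\geq N/R$, theorem \ref{inverse} applies after enlarging $R$. It gives a model of $C$ with Frobenius $\Phi$.

Write $\alpha$ and $\beta$ as $2\times2$ matrices. By \eqref{relation}, an off-diagonal entry of $\alpha$ is the corresponding entry of $\beta$ composed with a Frobenius map of degree $\asymp N$. Its degree is also bounded, so both entries vanish. Thus $\alpha=\alpha_1\times\alpha_2$ and $\beta=\beta_1\times\beta_2$.

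The second identity of \eqref{relation} now shows that $\alpha_i\rho_i\Phi$ factors through $\rho_i$. So the map $\rho_i\Phi\sigma_i-\rho_i\Phi$ takes values in $\ker\alpha_i$ and is constant. It vanishes at a fixed point of $\sigma_i$, hence everywhere. Consequently $\Phi\sigma_i$ equals $\Phi$ or $\sigma_i\Phi$, and the first is impossible because $\Phi$ is injective. Both involutions are therefore defined over the finite field. So are the quotients $E_1$, $E_2$, $\PP^1$ and the maps between them. A curve of genus $0$ over a finite field is a projective line, which provides the coordinate.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of theorem \ref{main}]
By lemma \ref{primitive} we may assume that the pair is primitive. We may also assume that $N=\max(N_1,N_2)$ is large and that $\#\Sigma>\frac14\sqrt{N_1N_2}$. Since $\min(N_1,N_2)\geq\#\Sigma$, it follows that $\min(N_1,N_2)\geq N/16$ and $\#\Sigma\geq N/16$. Apply theorem \ref{structure} with $R=16$. All implied constants below are absolute.

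Choose an $\F_q$-rational origin on each $E_i$. The set $G_i$ is closed under $(P,Q,T)\mapsto P-Q+T$, an operation that does not depend on the origin. So the nonempty set $\Lambda_i=G_i\cap E_i(\F_q)$ is a coset of a subgroup of $E_i(\F_q)$, of index
\[
e_i\geq(\sqrt q-1)^2/N_i.
\]
We apply \eqref{weil} to $(\rho_1,\rho_2):C\to E_1\times E_2$ and $\Lambda_1\times\Lambda_2$.

A ramified double cover cannot factor through a nontrivial connected \'etale cover. So a split character of the form $(\chi_1,1)$ or $(1,\chi_2)$ is trivial. The group of characters counted by $\kappa$ thus projects injectively to each factor, which gives
\[
\kappa\leq\min(e_1,e_2)\leq\sqrt{e_1e_2}.
\]
Using \eqref{count} and $q\asymp N\asymp\sqrt{N_1N_2}$, we conclude that
\begin{align*}
4\,\#\Sigma&\leq\frac{\#C(\F_q)}{\sqrt{e_1e_2}}+8\sqrt q+O(1)\\
&\leq\sqrt{N_1N_2}\;\frac{q+1+10\sqrt q}{(\sqrt q-1)^2}+O(\sqrt q)
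=\sqrt{N_1N_2}+O\bigl((N_1N_2)^{1/4}\bigr).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{sharp}
For every odd prime $p$ there is a pair of projections over $\bar\F_p$, with different branch loci, such that
\[
\#\bigl(\pi_1(E_1[n])\cap\pi_2(E_2[n])\bigr)=\tfrac14n^2+O(n)
\]
for infinitely many $n$ prime to $p$. For $p\geq5$ the right side can be made $\frac14n^2+\frac12n+O(1)$.
\end{prop}

\begin{proof}
Let $E_1=E_2=E$ be an elliptic curve over $\F_p$ of trace zero. Its Frobenius over $\F_{p^2}$ is $[-p]$, so $E[2]$ is rational over that field. Let $\pi_1$ be the $x$-coordinate and $\pi_2=M\circ\pi_1$, where $M\in\mathrm{PGL}_2(\F_{p^2})$ does not preserve the branch locus. For odd $r$, put $q=p^{2r}$ and $n=p^r+1$. Then $E(\F_q)=E[n]$, so
\[
4\,\#\Sigma=\#C(\F_q)+O(1)=n^2+O(n).
\]
If $p\geq5$, the six automorphisms of $\PP^1$ that permute three given points have no common fixed point. So we can choose $M$ to permute three branch points and move the fourth. Then $C/\langle\sigma_1\sigma_2\rangle$ has genus $0$, and $\#C(\F_q)=2n^2-(q+1)=n^2+2n-2$.
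\end{proof}

For $n>2$ not divisible by $p$, the set $\pi(E^*[n])$ has $J_2(n)/2$ elements, where
\[
J_2(n)=n^2\prod_{\ell\mid n}(1-\ell^{-2})
\]
is Jordan's totient function. The points of exact order $n$ have density more than $1/\zeta(2)>0.6$ in $E[n]$. This exceeds the density $\frac12$ allowed by theorem \ref{main}, so the sharp constant has the following consequence.

\begin{cor}\label{rigid}
There is an absolute constant $n_0$ with the following property. Let $\pi_1,\pi_2$ be any two projections, let $n_1,n_2$ be not divisible by $p$, and let $n_1\geq n_0$. If $\pi_1(E_1^*[n_1])=\pi_2(E_2^*[n_2])$, then $\pi_1(E_1[2])=\pi_2(E_2[2])$ and $n_1=n_2$.
\end{cor}

\begin{proof}
The common set has more than $0.3\,n_i^2$ elements for each $i$, hence more than $0.3\,n_1n_2$. For large $n_1$, theorem \ref{main} forces the branch loci to agree. We can then identify the two covers, and the origins differ by some $T\in E[2]$. Thus $E^*[n_1]=E^*[n_2]+T$.

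If $n_2$ is even, choose $P\in E^*[n_2]$ whose $2$-primary part is not $T$. Then $P+T$ has order $n_2$, so $n_1=n_2$. The case of even $n_1$ is symmetric. If both are odd, then $T=0$.
\end{proof}

\section{Appendix: Points of Exact Order in Characteristic Zero}

Question 8 of \cite{BF} asks whether two Weierstrass curves with $x(E_1^*[n_1])=x(E_2^*[n_2])$ must have $n_1=n_2$. We prove this for all orders and for arbitrary projections.

\begin{thm}\label{order}
If $p=0$ and $\pi_1(E_1^*[n_1])=\pi_2(E_2^*[n_2])$, then $n_1=n_2$.
\end{thm}

The idea is to read the prime divisors of $n$ from the $\ell$-adic shape of the set. A \emph{disc} in $\PP^1(\mathbb C_\ell)$ is an open or closed disc in $\mathbb C_\ell$, or the complement of one. Call a finite set \emph{forked} if there are three pairwise disjoint discs that each contain at least two of its points. This property is invariant under $\mathrm{PGL}_2(\mathbb C_\ell)$.

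\begin{lem}\label{fork}
Let $E$ be an elliptic curve over $\mathbb C_\ell$ and let $n>1$.\\
\textup{(A)} If $\ell\nmid n$, then $\pi(E^*[n])$ is not forked.\\
\textup{(B)} If $\ell\mid n$ and $n\notin\{\ell,4\}$, then $\pi(E^*[n])$ is forked.
\end{lem}

\begin{proof}
We may take $\pi$ to be the $x$-coordinate on a model with good reduction or on a Tate curve.

(A) It suffices to show that $|x-x'|=\max(|x|,|x'|)$ for distinct elements $x,x'$ of the set. Indeed, every disc containing two elements then contains $0$ or $\infty$. In the case of good reduction this holds because the elements are integral and have distinct reductions.

On a Tate curve with parameter $t$, represent each pair $\pm P$ by an element $z$ with $|t|^{1/2}\leq|z|\leq1$. The series for $x$ \cite[Chapter V]{Si2} gives, up to an error of absolute value less than $|z|$,
\[
x\approx\begin{cases}z/(1-z)^2,&|z|=1,\\ z,&|t|^{1/2}<|z|<1,\\ z+t/z,&|z|=|t|^{1/2}.\end{cases}
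\]
Distinct $n$-th roots of unity are at distance $1$. So $|x|=|z|$ in the first two cases and $|x|\leq|z|$ in the third. This settles the pairs with $|z|\neq|z'|$.

If $|z|=|z'|$, then $z/z'$ is an $n$-th root of unity other than $1$. So is $zz'$ in the first case, and so is $t/(zz')$ in the third. In the three cases the difference of the main terms is
\[
\frac{(z-z')(1-zz')}{(1-z)^2(1-z')^2},\qquad z-z',\qquad(z-z')\Bigl(1-\frac{t}{zz'}\Bigr).
\]
Each has absolute value $|z|$, as required.

(B) The formal group of $E$, with parameter $w$, contains a point of order $\ell$. Choose such a point $U$ with $|w(U)|$ minimal, and let $B$ be the subgroup $\{|w|\leq|w(U)|\}$. The formal group has only $\ell$-power torsion, and multiplication by $\ell$ strictly decreases nonzero values of $|w|$. Hence every torsion point of $B$ is killed by $\ell$.

Since $n/\ell\geq2$, there are points $Q_1,Q_2,Q_3$ of order $n/\ell$ that are distinct up to sign. Choose $P_i$ with $\ell P_i=Q_i$ such that $P_i$ and $P_i+U$ both have order $n$. If $\ell^2\mid n$, any choice works. Otherwise, take the $\ell$-primary part of $P_i$ outside $\langle U\rangle$. We have $x(P_i)\neq x(P_i+U)$. Indeed, $2P_i=-U$ would force $n=2\ell$ with $\ell$ odd, and would put the $\ell$-primary part of $P_i$ in $\langle U\rangle$.

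The closed analytic disc $P_i+B$ does not contain the origin, so $x$ maps it onto a disc in $\mathbb C_\ell$. The three image discs are disjoint, since $P_i\pm P_j\in B$ would give $Q_i\pm Q_j=0$. Each contains two points of $x(E^*[n])$.
\end{proof}

\begin{proof}[Proof of theorem \ref{order}]
The set $\pi(E^*[n])$ has one element for $n=1$, three for $n=2$, and at least four otherwise. So we may assume $n_1,n_2\geq3$ and $J_2(n_1)=J_2(n_2)$. If $n_1$ and $n_2$ have the same prime divisors, this already gives $n_1=n_2$.

Otherwise, after exchanging the indices, some prime $\ell$ divides $n_1$ but not $n_2$. Embed a finitely generated field of definition in $\mathbb C_\ell$. Lemma \ref{fork} gives $n_1\in\{\ell,4\}$, so $n_1$ is a power of $\ell$. A prime divisor of $n_2$ then does not divide $n_1$, and the same argument shows that $n_2$ is a prime or $4$. But $J_2(4)=12$ and the values $J_2(\ell)=\ell^2-1$ at primes are all distinct, which is a contradiction.
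\end{proof}

\begin{thebibliography}{99}
\bibitem{BF}Fedor Bogomolov and Hang Fu, Division polynomials and intersection of projective torsion points. Eur. J. Math. 2 (2016), 644--660.

\bibitem{BT}Fedor Bogomolov and Yuri Tschinkel, Algebraic varieties over small fields. Diophantine geometry, 73--91, CRM Series, 4, Ed. Norm., Pisa, 2007.

\bibitem{Bo}John Boxall, Bounds on the number of torsion points of given order on curves embedded in their jacobians. arXiv:2209.03686.

\bibitem{CZ}Pietro Corvaja and Umberto Zannier, Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields. J. Eur. Math. Soc. 15 (2013), 1927--1942.

\bibitem{De}Pierre Deligne, Applications de la formule des traces aux sommes trigonom\'etriques. Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem{DKY}Laura DeMarco, Holly Krieger and Hexi Ye, Uniform Manin--Mumford for a family of genus 2 curves. Ann. of Math. (2) 191 (2020), 949--1001.

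\bibitem{GGK}Ziyang Gao, Tangli Ge and Lars K\"uhne, The uniform Mordell--Lang conjecture. arXiv:2105.15085.

\bibitem{GV}Arnaldo Garc\'ia and Jos\'e Felipe Voloch, Fermat curves over finite fields. J. Number Theory 30 (1988), 345--356.

\bibitem{HK}Roger Heath-Brown and Sergei Konyagin, New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum. Q. J. Math. 51 (2000), 221--235.

\bibitem{Ku}Lars K\"uhne, Equidistribution in families of abelian varieties and uniformity. arXiv:2101.10272.

\bibitem{La}Serge Lang, Algebraic groups over finite fields. Amer. J. Math. 78 (1956), 555--563.

\bibitem{Ma}Teruhisa Matsusaka, On a characterization of a Jacobian variety. Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 32 (1959), 1--19.

\bibitem{Mu}David Mumford, Abelian varieties. Oxford University Press, 1970.

\bibitem{Po}J\'er\^ome Poineau, Dynamique analytique sur $\mathbf Z$. II: \'Ecart uniforme entre Latt\`es et conjecture de Bogomolov--Fu--Tschinkel. arXiv:2207.01574.

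\bibitem{Sa}Pierre Samuel, Compl\'ements \`a un article de Hans Grauert sur la conjecture de Mordell. Publ. Math. IH\'ES 29 (1966), 55--62.

\bibitem{Si1}Joseph Silverman, Common divisors of elliptic divisibility sequences over function fields. Manuscripta Math. 114 (2004), 431--446.

\bibitem{Si2}Joseph Silverman, Advanced topics in the arithmetic of elliptic curves. Graduate Texts in Mathematics, 151. Springer, 1994.
\end{thebibliography}
\end{document}
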